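\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\quilt}{\operatorname{Quilts}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\rank}{\operatorname{rank}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Chain Quilts and the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey and Konvalinka proved that the number of quilts of alternating sign matrices of type $(P,C_n)$, for $n\geq\rank P$, is a polynomial in $n$, and they found its degree and its coefficients in the binomial basis. We give a simpler proof. The number is an entry of a matrix $(I+N)^n$, so the binomial theorem gives the formula, and one short lemma gives the degree. No interlacing sets, standardization or generating functions are needed.
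\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Adding a row or a column to a matrix raises its \emph{rank} by $0$ or $1$. The same growth rule governs the corner sums of the alternating sign matrices (ASMs) of Mills, Robbins and Rumsey \cite{MRR}. Billey and Konvalinka \cite{BK,BKfpsac} imposed this rule on the product of two ranked posets and called the resulting functions \emph{quilts}. When both posets are chains, one recovers the rectangular ASMs. Quilts have been studied further by H\"ongesberg, Konvalinka and Rubey \cite{HKR}.

Square ASMs are counted by a product formula, first proved by Zeilberger \cite{Z}, whereas counting quilts in general is \#P-complete \cite{BK}. If one poset is fixed and the other is the chain $C_n$, however, the answer has a simple form. The following is \cite[Theorem 1.1]{BK}. We prove its precise version, \cite[Theorem 7.1]{BK}, as Theorem~\ref{thm:main}. The set $S(P)$ of standard quilts is defined in Section~\ref{sec:background}.

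\begin{theorem}[Billey--Konvalinka]\label{thm:intro}
Let $P$ be a finite ranked poset with least and greatest elements, and let $b(P)$ be the sum of the ranks of its elements. For $n\geq \rank P$, the count $|\quilt(P,C_n)|$ agrees with a polynomial in $n$ of degree $b(P)$ whose leading coefficient is $|S(P)|/b(P)!$.
\end{theorem}

We know of two earlier arguments, both in \cite{BK}. The first encodes a quilt as a family of interlacing sets indexed by $P$, which requires \cite[Proposition 3.17]{BK} and its converse. It then compresses the entries of these sets to an initial segment of the positive integers. A separate standardization procedure shows that the leading coefficient is not zero. The second argument \cite[Theorem 7.5]{BK} reads a quilt as a walk in the \emph{Dedekind graph} of $P$ and expresses the generating function by a determinant. It gives polynomiality, but it only bounds the degree by the number of vertices of the graph. For the Boolean lattice of rank $4$ there are $990$ vertices, while the degree is $32$. The authors note that this argument does not give the leading term.

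We show that the walks alone give the whole theorem, provided the determinant is replaced by the binomial theorem. The encoding by sets, the compression and the standardization can then all be dropped. The graph and the interpretation of quilts as walks are due to Billey and Konvalinka. Expanding $(I+N)^n$ is the classical way to treat the zeta polynomial of a poset \cite[\S 3.12]{EC1}, and here it takes over the role of compression. The one further ingredient is the length of a longest path in the graph. Our proof uses no result from \cite{BK} or elsewhere.

Section~\ref{sec:background} recalls the definitions. Section~\ref{sec:dedekind} finds the length of a longest path, and Section~\ref{sec:chain} proves the theorem and gives two examples. Section~\ref{sec:final} applies the same expansion to two related counts.

\section{Background}\label{sec:background}

Let $\N=\{0,1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$ and $C_n=\{0<1<\cdots<n\}$. Throughout, $P$ is a finite ranked poset with least element $\hat0$ and greatest element $\hat1$. We write $x\lessdot y$ when $y$ covers $x$. The rank function $\rho\colon P\to\N$ satisfies $\rho(\hat0)=0$ and $\rho(y)=\rho(x)+1$ for $x\lessdot y$. Put
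\[
k=\rank P=\rho(\hat1),\qquad b=b(P)=\sum_{x\in P}\rho(x),
\]
so that $b\geq k$. The following definitions are those of \cite{BK}.

\begin{defin}\label{def:quilt}
The set $\quilt(P,C_n)$ consists of the maps $f\colon P\times C_n\to\N$ such that
\begin{itemize}
\item $f(\hat0,i)=0$, and $f(y,i)-f(x,i)\in\{0,1\}$ whenever $x\lessdot y$, for all $i\in C_n$;
\item $f(x,0)=0$, and $f(x,i)-f(x,i-1)\in\{0,1\}$ whenever $i\in[n]$, for all $x\in P$;
\item $f(\hat1,n)=\min\{k,n\}$.
\end{itemize}
\end{defin}

The \emph{columns} of a quilt $f$ are the maps $f_i=f(\,\cdot\,,i)$. An index $i\in[n]$ is a \emph{jump} of $f$ if $f_i\neq f_{i-1}$. For $0\leq m\leq b$, let $F_m(P)$ be the set of quilts of type $(P,C_b)$ whose set of jumps is $[m]$. These are the \emph{$m$-fundamental} quilts, and the members of $S(P)=F_b(P)$ are the \emph{standard} quilts.

\section{Dedekind maps and paths}\label{sec:dedekind}

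\begin{defin}\label{def:dedekind}
A \emph{Dedekind map} is a map $g\colon P\to\N$ with $g(\hat0)=0$ and $g(y)-g(x)\in\{0,1\}$ for all $x\lessdot y$. Its \emph{weight} is $|g|=\sum_{x\in P} g(x)$. The \emph{Dedekind graph} has the Dedekind maps as vertices, with an edge $g\to h$ whenever all values of $h-g$ lie in $\{0,1\}$.
\end{defin}

The zero map $0$ and the rank function $\rho$ are Dedekind maps, and $|\rho|=b$. For any Dedekind map $g$, the difference $\rho-g$ is weakly increasing and vanishes at $\hat0$. Hence $g\leq\rho$, so the graph is finite, and
\begin{equation}\label{eq:top}
g(\hat1)=k\iff g=\rho.
\end{equation}

Every vertex carries a loop. We call a walk that uses no loops a \emph{path}.

\begin{lemma}\label{lem:longest}
For every Dedekind map $h$, a longest path from $0$ to $h$ has exactly $|h|$ edges.
\end{lemma}

\begin{proof}
Each edge of a path raises the weight, so there are at most $|h|$ edges. To attain this bound it suffices, by induction on $|h|$, to show that if $h\neq0$, then some value of $h$ can be lowered by $1$ to give another Dedekind map.

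Let $M>0$ be the largest value of $h$, and let $x$ be a minimal element of $h^{-1}(M)$. Then $x\neq\hat0$. Every element covering $x$ has value $M$, and every element covered by $x$ has value $M-1$. So we may lower $h(x)$ to $M-1$.
\end{proof}

\section{Enumeration of chain quilts}\label{sec:chain}

Write the adjacency matrix of the Dedekind graph as $I+N$, where the identity matrix $I$ accounts for the loops. The entry $(I+N)^n(g,h)$ counts the walks from $g$ to $h$ with $n$ edges, and $N^m(g,h)$ counts the paths from $g$ to $h$ with $m$ edges.

\begin{theorem}\label{thm:main}
For all $n\geq k$,
\begin{equation}\label{eq:main}
|\quilt(P,C_n)|=\sum_{m=k}^{b}|F_m(P)|\binom nm,
\end{equation}
and $S(P)=F_b(P)$ is not empty. Hence this polynomial has degree exactly $b$, and
\[
|\quilt(P,C_n)|\sim\frac{|S(P)|}{b!}\,n^b\qquad\text{as }n\to\infty.
\]
\end{theorem}

\begin{proof}
The three conditions of Definition~\ref{def:quilt} say, in order, that the columns $f_0,\ldots,f_n$ are Dedekind maps, that they form a walk starting at $0$, and, by \eqref{eq:top}, that this walk ends at $\rho$. Therefore
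\[
|\quilt(P,C_n)|=(I+N)^n(0,\rho)=\sum_{m\geq0}N^m(0,\rho)\binom nm .
\]
By Lemma~\ref{lem:longest}, the coefficient $N^m(0,\rho)$ is zero for $m>b$ and positive for $m=b$. It is zero for $m<k$, because an edge raises the value at $\hat1$ by at most $1$. Finally, for $m\leq b$, an $m$-fundamental quilt is precisely a path from $0$ to $\rho$ with $m$ edges followed by $b-m$ loops. Thus $N^m(0,\rho)=|F_m(P)|$.
\end{proof}

\begin{example}
Let $P=B_2$ be the lattice of subsets of $\{1,2\}$. Record a Dedekind map by its values at $\{1\}$, $\{2\}$ and $\{1,2\}$. Besides $0=000$ and $\rho=112$, there are four vertices, $001$, $101$, $011$ and $111$. Each of the four receives an edge from $0$ and sends an edge to $\rho$. The non-loop edges among them are
\[
001\to101\to111,\qquad 001\to011\to111,\qquad 001\to111.
\]
So there are $4$, $5$ and $2$ paths from $0$ to $\rho$ with $2$, $3$ and $4$ edges, respectively. This gives $|\quilt(B_2,C_n)|=4\binom n2+5\binom n3+2\binom n4$ for $n\geq2$, in agreement with \cite[Example 7.2]{BK}.
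\end{example}

\begin{example}
Let $P=C_k$, so that $b=\binom{k+1}2$ and the quilts are the corner sum matrices of the $k\times n$ ASMs. Setting $\lambda_j=|\{x\colon g(x)\geq j\}|$ for $j\geq1$ identifies the Dedekind maps $g$ with the partitions $\lambda$ into distinct parts of size at most $k$. A path from $0$ to $\rho$ with $b$ edges adds one box at each step, so it is a standard Young tableau of shifted shape $(k,k-1,\ldots,1)$.

By Thrall's formula \cite{Th}, a partition $\lambda$ of $b$ into distinct parts has
\[
\frac{b!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
\]
shifted standard tableaux. The leading coefficient in \eqref{eq:main} is therefore
\[
\prod_{j=1}^{k}\frac{(j-1)!}{(2j-1)!}=\prod_{i=0}^{k-1}\frac{(2i)!}{(k+i)!},
\]
which recovers \cite[Corollary 1.2]{BK}.
\end{example}

\section{Final remarks}\label{sec:final}

\subsection*{Longest paths}
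Suppose that in Lemma~\ref{lem:longest} we always take $x$ to be the first element of $h^{-1}(M)$ in a fixed total order that respects rank. The resulting path from $0$ to $\rho$ is the standard quilt that \cite[\S 7]{BK} obtains by standardization. Changing one value at a time is also the idea behind the description of covers in the quilt lattice \cite[Theorem 3.14]{BK}.

\subsection*{Prescribed top sets}
The same expansion proves \cite[Theorem 7.6]{BK}, which extends the polynomiality found by Fischer for monotone triangles \cite{F}. Let $n\geq k\geq1$. The \emph{top set} of a quilt is the set of steps at which its value at $\hat1$ rises. Let $\MT_P(a_1,\ldots,a_k)$ be the set of quilts with top set $\{a_1<\cdots<a_k\}$. Split $N=U+L$, where $U$ records the edges that raise the value at $\hat1$. A walk with this top set stays at $0$ before step $a_1$ and at $\rho$ after step $a_k$. So
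\begin{align*}
|\MT_P(a_1,\ldots,a_k)|
&=\bigl(U(I+L)^{a_2-a_1-1}U\cdots(I+L)^{a_k-a_{k-1}-1}U\bigr)(0,\rho)\\
&=\sum_{c_2,\ldots,c_k\geq0}\bigl(UL^{c_2}U\cdots L^{c_k}U\bigr)(0,\rho)\prod_{i=2}^k\binom{a_i-a_{i-1}-1}{c_i}.
\end{align*}
The matrix entry in the sum counts the fundamental quilts whose top set has consecutive differences $c_2+1,\ldots,c_k+1$. By Lemma~\ref{lem:longest}, this polynomial has total degree $b-k$.

\subsection*{Other last columns}
For any Dedekind map $h$ and all $n\geq0$, Lemma~\ref{lem:longest} shows that $(I+N)^n(0,h)$ is a polynomial in $n$ of degree exactly $|h|$. Omitting the third condition of Definition~\ref{def:quilt}, a variant suggested in \cite[\S 9]{BK}, amounts to summing over $h$. Since $|h|<b$ for $h\neq\rho$, the resulting count is again a polynomial of degree $b$ with leading coefficient $|S(P)|/b!$, now for every $n\geq0$. For $P=C_k$ it counts the partial ASMs of size $k\times n$, through their corner sum matrices \cite{H}.

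\begin{thebibliography}{MRR83}

\bibitem[BK24]{BK}
S.~C. Billey and M.~Konvalinka, \emph{Generalized rank functions and quilts of alternating sign matrices}, arXiv:2412.03236.

\bibitem[BK25]{BKfpsac}
S.~C. Billey and M.~Konvalinka, \emph{Quilts of alternating sign matrices}, S\'em. Lothar. Combin. \textbf{93B} (2025), Article 76, 12~pp.

\bibitem[Fis06]{F}
I.~Fischer, \emph{The number of monotone triangles with prescribed bottom row}, Adv. in Appl. Math. \textbf{37} (2006), 249--267.

\bibitem[Heu24]{H}
D.~Heuer, \emph{Partial alternating sign matrix bijections and dynamics}, arXiv:2403.02242.

\bibitem[HKR26]{HKR}
H.~H\"ongesberg, M.~Konvalinka and M.~Rubey, \emph{Properties of the quilt lattice}, Proceedings of FPSAC 2026 (Seattle), S\'em. Lothar. Combin., Article 84, 12~pp.

\bibitem[MRR83]{MRR}
W.~H. Mills, D.~P. Robbins and H.~Rumsey, Jr., \emph{Alternating sign matrices and descending plane partitions}, J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

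\bibitem[Sta12]{EC1}
R.~P. Stanley, \emph{Enumerative combinatorics, Volume 1}, second ed., Cambridge University Press, 2012.

\bibitem[Thr52]{Th}
R.~M. Thrall, \emph{A combinatorial problem}, Michigan Math. J. \textbf{1} (1952), 81--88.

\bibitem[Zei96]{Z}
D.~Zeilberger, \emph{Proof of the alternating sign matrix conjecture}, Electron. J. Combin. \textbf{3} (1996), no.~2, R13.

\end{thebibliography}

\end{document}
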